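\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\kk}{\mathbf k}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
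{\Large\bf On central extensions of generalized twisted affine Lie algebras and quasimodules for $\Gamma$-vertex algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li identified the restricted modules for a generalized twisted affine Lie algebra $\hat\g[\Ga]$ with the quasimodules for a $\Ga$-vertex algebra. We extend this theorem to every central extension of the underlying loop algebra whose currents are $\C^\times$-local, and we show that in the perfect case all central extensions have this property. We prove a converse for central quotients. We then answer Li's question on extended affine Lie algebras by determining exactly which of their cores are isomorphic to some $\hat\g[\Ga]$.
\end{abstract}

\section{Introduction}

Let $\g$ be a Lie algebra with a symmetric invariant bilinear form $\la\cdot,\cdot\ra$. Let $\Ga$ be a group of automorphisms preserving the form, such that for $a,b\in\g$ both $[ga,b]$ and $\la ga,b\ra$ vanish for almost all $g\in\Ga$, and let $\phi:\Ga\to\C^\times$ be a homomorphism. Building on work of Golenishcheva-Kutuzova and Kac \cite{gkk}, Li \cite{li2} attached to these data a Lie algebra $\hat\g[\Ga]$. It is the quotient of $\g\otimes\C[t,t^{-1}]\oplus\C\kk$ by the relations $\phi(g)^m ga\otimes t^m=a\otimes t^m$, where $\kk$ is central and
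\begin{equation}\label{eaffine}
[a\otimes t^m,b\otimes t^n]=\sum_{g\in\Ga}\phi(g)^m\big([ga,b]\otimes t^{m+n}+m\delta_{m+n,0}\la ga,b\ra\kk\big).
\end{equation}
Twisted affine Lie algebras and quantum torus Lie algebras arise in this way. One can always arrange that $\phi$ is injective (\cite{li2}, Proposition 4.7). Li's theorem (\cite{li2}, Theorem 4.9) then says that the restricted $\hat\g[\Ga]$-modules of level $\ell$ are exactly the quasimodules for the $\Ga$-vertex algebra $V_{\hat\g}(\ell,0)$. He proved the same for the Lie algebras $\hat C[\Ga]$ built from $\Ga$-conformal Lie algebras $C$. He also expressed the hope that all extended affine Lie algebras can be realized in the form $\hat\g[\Ga]$, and can thereby be associated with vertex algebras and quasimodules (see also \cite{li1}).

Later work has used $\phi$-coordinated modules. Chen, Li and Tan \cite{clt} treated the toroidal extended affine Lie algebras of nullity $2$, and Chen, Tan and Yu \cite{cty} treated all those of nullity $2$ and maximal type. The closest general result is due to Chen, Liao, Tan and Wang \cite{cltw}. They obtain an isomorphism of module categories for every quasi vertex Lie algebra that is \emph{maximal}, which means that all linear relations among the modes come from relations among the generating functions.

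The algebra $\hat\g[\Ga]$ is one particular central extension of the loop algebra $\g[\Ga]=\hat\g[\Ga]/\C\kk$. In a general central extension the central modes satisfy arbitrary linear relations, which need not respect any grading. We prove that the conclusion of Li's theorem nevertheless holds for every central extension of $\g[\Ga]$, or of $\hat C[\Ga]$, whose currents are $\C^\times$-local (Theorem \ref{tmain}). If $\g$ is perfect, this covers all central extensions. The modules are quasimodules in the original sense of \cite{li2}.

We also prove a converse (Theorem \ref{tconverse}). Suppose that $\g$ has countable dimension and that its form is nondegenerate. Consider a central quotient of a central extension of $\g[\Ga]$ in which a level survives. Then the conclusion of Li's theorem holds for it if and only if it still maps onto $\g[\Ga]$. Here the vertex algebra is required to be generated by the translates of the currents together with central vectors. We do not know whether this requirement can be dropped in general.

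Finally we answer Li's question. No extended affine Lie algebra of positive nullity is itself of the form $\hat\g[\Ga]$ (Corollary \ref{cnever}), so the question concerns cores, as the affine case already suggests. A core is determined by a centerless Lie torus, graded by a lattice $\La$ and with centroid $\C[\Xi]$ for a subgroup $\Xi\subset\La$, together with subspaces $D_\mu\subset\Hom(\La,\C)$ for $\mu\in\Xi$. For $\lambda\in\La$, let $\La_\lambda$ be the group of degrees of the monomials that commute with $t^\lambda$. We show (Theorem \ref{tclass}) that the core is isomorphic to some $\hat\g[\Ga]$ if and only if there is $\lambda\ne0$ such that
\begin{itemize}
\item[(a)] $\La_\lambda^\perp\subset D_\mu$ for all $\mu\in\Xi$;
\item[(b)] $D_\mu\subset\lambda^\perp$ for all nonzero $\mu\in\Xi$;
\item[(c)] $D_0$ contains some $\nu\in\Hom(\La,\Z)$ with $\nu(\lambda)\neq0$.
\end{itemize}
For maximal type this means that $\Xi$ has rank at most one, so toroidal Lie algebras in two or more variables are counterexamples. On the other hand, condition (a) alone is necessary and sufficient for the modules restricted in the direction $\lambda$ to be the quasimodules for a $\Ga$-vertex algebra generated as above (Theorem \ref{tcore}).

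The plan of the paper is the following. Section 2 treats local systems of formal series in a Lie algebra. Section 3 contains the extension of Li's theorem and its converse. In Section 4 we apply them to cores of extended affine Lie algebras. In Section 5 we find the cores that are generalized twisted affine Lie algebras.

\section{Local systems in Lie algebras}

In this section we recall what we need from \cite{li2} and introduce exact local systems.

A \emph{$\Ga$-vertex algebra} is a vertex algebra $V$ with a linear action $g\mapsto R_g$ of $\Ga$ that fixes $\mathbf 1$ and satisfies $R_gY(v,x)R_g^{-1}=Y(R_gv,\phi(g)^{-1}x)$. Quasimodules are always understood in the equivariant sense of \cite{li2}, Definition 2.5. The letter $G$ denotes a subgroup of $\C^\times$, with $\phi$ the inclusion. It acts on formal series by $R_\alpha a(x)=a(\alpha x)$.

Let $L$ be a Lie algebra. Two series $a,b\in L[[x,x^{-1}]]$ are \emph{$G$-local} if $p(x_1/x_2)[a(x_1),b(x_2)]=0$ for a nonzero polynomial $p$ with all its roots in $G$. There is then a unique finite expansion (cf.\ \cite{gkk}, \cite{li1})
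\begin{equation}\label{eope}
[a(x_1),b(x_2)]=\sum_{\alpha\in G,\,j\ge0}c_{\alpha,j}(x_2)\,\delta_{\alpha,j}(x_1,x_2),
\end{equation}
where $\delta_{\alpha,j}(x_1,x_2)=\sum_{m\in\Z}\binom mj(\alpha x_2)^{m-j}x_1^{-m-1}$. We call the $c_{\alpha,j}$ the \emph{products} of $a$ and $b$, and we write $a_jb=c_{1,j}$. By Hermite interpolation, each product equals $\Res_{x_1}r(x_1,x_2)[a(x_1),b(x_2)]$ for some Laurent polynomial $r$. Rescaling the variables in (\ref{eope}) gives
\begin{equation}\label{escale}
c_{\alpha,j}=\alpha^{j+1}(R_\alpha a)_jb,\qquad R_\alpha(a_jb)=\alpha^{j+1}(R_\alpha a)_j(R_\alpha b).
\end{equation}

A \emph{$\Ga$-conformal Lie algebra} is a conformal Lie algebra $(C,T)$ with a linear action $R$ of $\Ga$ such that $TR_g=\phi(g)R_gT$, $R_g(u_jv)=\phi(g)^{j+1}(R_gu)_j(R_gv)$, and $(R_gu)_jv=0$ for almost all $(g,j)$. The Lie algebra $\hat C[\Ga]$ is the quotient of $C\otimes\C[t,t^{-1}]$ by the span of the elements
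\begin{equation}\label{erel}
Tu\otimes t^m+mu\otimes t^{m-1},\qquad\phi(g)^{m+1}R_gu\otimes t^m-u\otimes t^m,
\end{equation}
with bracket
$$[u\otimes t^m,v\otimes t^n]=\sum_{g\in\Ga}\sum_{j\ge0}\binom mj\phi(g)^{m+1}(R_gu)_jv\otimes t^{m+n-j}.$$
We write $u(x)=\sum_m(u\otimes t^m)x^{-m-1}$. Both $\hat\g[\Ga]$ and $\g[\Ga]$ are of this form.

Put $\E(W)=\Hom(W,W((x)))$. We use the following results of \cite{li2}.
\begin{itemize}
\item[(Q1)] (Theorem 2.9, Proposition 2.11.) A $G$-local subset of $\E(W)$ generates a $G$-vertex algebra inside $\E(W)$, with $W$ as a quasimodule. A quasimodule structure on $W$ for a $\Ga$-vertex algebra $V$ is the same as a homomorphism $Y_W$ onto a $\phi(\Ga)$-local vertex algebra in $\E(W)$ such that $Y_W(R_gv,x)=Y_W(v,\phi(g)x)$.
\item[(Q2)] (Proposition 2.13.) In a quasimodule, the products of $Y_W(u,x)$ and $Y_W(v,x)$ are $c_{\phi(g),j}=\phi(g)^{j+1}Y_W((R_gu)_jv,x)$.
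\item[(Q3)] (Theorem 4.17.) For a $G$-conformal Lie algebra $C$, the restricted $\hat C[G]$-modules are exactly the quasimodules for the enveloping $G$-vertex algebra $V_C$, with $Y_W(u,x)=u_W(x)$ for $u\in C$.
\end{itemize}
In (Q1), a scalar series $f\in\C((x))$ acts by $Y_\E(f,x_0)b=f(x+x_0)b(x)$.

For $Z=0$ the next lemma is the $G$-local form of Dong's lemma. We shall use that its hypothesis is needed only modulo the center.

\begin{lem}\label{ldong}
Let $Z$ be a central subspace of $L$. Suppose that the images of $a,b,c\in L[[x,x^{-1}]]$ modulo $Z$ are pairwise $G$-local, and that $d$ is, modulo $Z$, a product of $a$ and $b$. Then $d$ and $c$ are $G$-local in $L$.
\end{lem}

\begin{proof}
Choose one polynomial $p$ for the three pairs, and let $Y=[[a(x_1),b(x_2)],c(x_3)]$. Then $p(x_1/x_2)$ annihilates $Y$. By the Jacobi identity, so does $p(x_1/x_3)p(x_2/x_3)$. On the common zeros of these two Laurent polynomials, $x_2/x_3$ takes finitely many values, all in $G$. By the Nullstellensatz, $q(x_2/x_3)Y=0$ for a nonzero polynomial $q$ with roots in $G$. It remains to note that $[d(x_2),c(x_3)]=\Res_{x_1}r(x_1,x_2)Y$.
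\end{proof}

\begin{de}
A \emph{$G$-local system} in $L$ is a subspace $F\subset L[[x,x^{-1}]]$ of pairwise $G$-local series with $\Res F=L$, which is closed under products, multiplication by $x^{\pm1}$, $d/dx$, and $R_\alpha$ for $\alpha\in G$. Set
$$F^0=\frac{d}{dx}F+\sum_{\alpha\in G}(\alpha R_\alpha-1)F.$$
We call $F$ \emph{exact} if $F^0$ is the whole kernel of $\Res:F\to L$, and \emph{perfect} if $F$ is spanned by products.
\end{de}

For $S\subset L[[x,x^{-1}]]$, an $L$-module $W$ is \emph{$S$-restricted} if $a_W(x)\in\E(W)$ for all $a\in S$. Suppose that $S$ is $G$-local and that its coefficients generate $L$. By Lemma \ref{ldong}, $S$ lies in a smallest $G$-local system $\la S\ra$. The residue formula for products shows that $S$-restricted modules are $\la S\ra$-restricted.

The following lemma is a variant of results in \cite{gkk} and \cite{cltw}.

\begin{lem}\label{lconf}
A $G$-local system $F$ is a $G$-conformal Lie algebra, with $T=d/dx$ and products $a_jb$. The map $a\otimes t^m\mapsto\Res x^ma(x)$ is a surjective homomorphism $\hat F[G]\to L$.
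\end{lem}

\begin{proof}
The terms with $\alpha=1$ in (\ref{eope}) form the component of the commutator in the generalized $1$-eigenspace of multiplication by $x_1/x_2$. Likewise, the three terms of the Jacobi identity for $a(x_1),b(x_2),c(x_3)$ decompose into joint generalized eigenvectors of $x_1/x_3$ and $x_2/x_3$. Their $(1,1)$-components are obtained by keeping only $\alpha=1$ in each bracket. So the truncated bracket is skew-symmetric, satisfies the Jacobi identity and commutes with derivatives. As in the local case \cite{kac}, these properties are the axioms of a conformal Lie algebra. The remaining assertions follow from (\ref{eope}) and (\ref{escale}).
\end{proof}

\begin{example}\label{estandard}
Let $C$ be a $\Ga$-conformal Lie algebra and let $G\supset\phi(\Ga)$. The series $x^mu(\alpha x)$, for $u\in C$, $m\in\Z$ and $\alpha\in G$, span a $G$-local system $F$ in $\hat C[\Ga]$, which we call \emph{standard}. It is exact. Indeed, the map $u\otimes t^m\mapsto x^mu(x)$ sends the elements (\ref{erel}) into $F^0$, and so induces a surjection $\hat C[\Ga]\to F/F^0$ whose composite with $\Res$ is the identity. If $\phi$ is injective and $C$ is spanned by its products, then $F$ is perfect. In particular, the standard system in $\g[\Ga]$ is perfect when $\phi$ is injective and $\g=[\g,\g]$.
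\end{example}

Exactness is the analogue in our setting of the maximality condition of \cite{cltw}.

\section{Central extensions and quasimodules}

In this section we extend Li's theorem to central extensions, and we determine when it passes to a central quotient.

\begin{de}\label{dreal}
Let $S\subset L[[x,x^{-1}]]$. We say that $(L,S)$ is \emph{realized} by a $\Ga$-vertex algebra $V$ with a map $\iota:S\to V$ if the following hold.
\begin{itemize}
\item[(i)] $V$ is generated by its central vectors and the $R_g\iota(a)$, for $g\in\Ga$ and $a\in S$.
\item[(ii)] There is an isomorphism from the category of $S$-restricted $L$-modules to the category of $V$-quasimodules which preserves underlying spaces and maps, and under which $Y_W(\iota(a),x)=a_W(x)$ for $a\in S$.
\end{itemize}
We call $(L,S)$ \emph{realizable} if this holds for some $\Ga$, $\phi$, $V$ and $\iota$.
\end{de}

Let $\bar F$ be a $G$-local system in $\bar L$ and let $\pi:L\to\bar L$ be a central extension. A \emph{lifting set} is a subset $S\subset L[[x,x^{-1}]]$ whose coefficients generate $L$ and whose image generates $\bar F$. For instance, one may take arbitrary lifts of generators of $\bar F$, together with the elements of $\ker\pi$ viewed as constant series. Our extension of Li's theorem is:

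\begin{thm}\label{tmain}
Let $G\ne\{1\}$ and let $\bar F$ be an exact $G$-local system in $\bar L$, for example the standard system in $\g[\Ga]$, $\hat\g[\Ga]$ or $\hat C[\Ga]$. Let $\pi:L\to\bar L$ be any central extension and let $S$ be a lifting set.
\begin{itemize}
\item[(1)] If $S$ is $G$-local, then $(L,S)$ is realized by a $G$-vertex algebra.
\item[(2)] If $\bar F$ is perfect, then $S$ is always $G$-local.
\end{itemize}
\end{thm}

\begin{proof}
Part (2) follows from Lemma \ref{ldong} with $Z=\ker\pi$.

For (1), we first enlarge $\la S\ra$ to an exact system. Let $\mathcal Z$ consist of the series in $Z[[x,x^{-1}]]$ that act as elements of $\E(W)$ on every $S$-restricted module $W$. Then $F=\la S\ra+\mathcal Z$ is a $G$-local system with the same restricted modules as $S$. We have $\pi(F)=\bar F$ and $F\cap Z[[x,x^{-1}]]=\mathcal Z$. Suppose that $a\in F$ and $\Res a=0$. Since $\bar F$ is exact, $a\in F^0+z$ for some $z\in\mathcal Z$, and then $\Res z=0$. The termwise antiderivative of $z$ again lies in $\mathcal Z$. Hence $a\in F^0$, and $F$ is exact.

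Next we adjoin the coordinate as a central vector, in the spirit of \cite{li4} and \cite{klp}. The space $C=F\oplus\C[x,x^{-1}]1$ is a $G$-local system in the direct sum $L\oplus\C1$, and hence a $G$-conformal Lie algebra. Write $\xi^m$ for $x^m1\in C$. Let $I$ be the ideal of $V_C$ generated by
$$\xi^0-\mathbf 1\quad\text{and}\quad(\xi^m)_{-1}a-x^ma\qquad(m\in\Z,\ a\in C).$$
The span of these generators is $G$-stable, so $V=V_C/I$ is a $G$-vertex algebra. The $\xi^m$ and the elements of $\mathcal Z$ are central in $V$. The operations that produce $\la S\ra$ from $S$ are given in $V$ by vertex operations and the group action. So condition (i) holds for the natural map $S\to V$.

Let $W$ be an $S$-restricted $L$-module, and let $1$ act as the identity. By Lemma \ref{lconf} and (Q3), $W$ is a $V_C$-quasimodule with $Y_W(a,x)=a_W(x)$ for $a\in C$. By (Q1), $Y_W$ is a homomorphism. It kills the generators of $I$, so $W$ is a $V$-quasimodule.

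Conversely, let $W$ be a $V$-quasimodule. Since $T\xi^1=\mathbf 1$ in $V$, we have $Y_W(\xi^1,x)=x+c$ with $c\in\End W$. Choose $\alpha\in G$ with $\alpha\ne1$. The relation $R_\alpha\xi^1=\alpha\xi^1$ gives $\alpha x+c=\alpha(x+c)$, so $c=0$. Therefore $Y_W(xa,x)=xY_W(a,x)$ for all $a\in C$, and hence
\begin{equation}\label{elinear}
Y_W(x^ma,x)=x^mY_W(a,x)\qquad(m\in\Z).
\end{equation}
The map $a\mapsto\Res Y_W(a,x)$ vanishes on $F^0$. By exactness it induces a linear map $\sigma:L\to\End W$, and (\ref{elinear}) gives $\sigma(a(x))=Y_W(a,x)$ for $a\in F$. The composite of $\sigma$ with the surjection $\hat F[G]\to L$ is a representation, by (Q3). So $\sigma$ makes $W$ an $S$-restricted $L$-module.

Since $C$ generates $V$, the two constructions are mutually inverse and give the same morphisms.
\end{proof}

\begin{rem}
Any level can be prescribed. For $\ell\in Z^*$, the $S$-restricted modules on which $Z$ acts through $\ell$ are the quasimodules for the quotient of $V$ by the relations $z=\ell(z)\mathbf 1$, where $z\in Z$ is viewed as a constant series. Also, locality cannot be omitted in (1). If $(L,S)$ is realizable and has a faithful restricted module, then $S$ is $\C^\times$-local by (Q1).
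\end{rem}

We turn to the converse. Let $\g\ne0$ have countable dimension, let its form be nondegenerate, and let $\phi$ be injective. Let $\pi:\tilde L\to\g[\Ga]$ be a central extension, with a $G$-local lifting set $S$ for the standard system, where $G\ne\{1\}$. Write $a(m)$ for any lift of $a\otimes t^m$. We say that a central subspace $\n\subset\tilde L$ \emph{admits a level} if there is a linear functional $\ell$ on $\tilde L$ which vanishes on $\n$, sends each series in $S$ to a Laurent polynomial, and satisfies
\begin{equation}\label{elevel}
\ell([a(m),b(n)])=\delta_{m+n,0}\sum_{g\in\Ga}\phi(g)^m\big(m\la ga,b\ra+\omega_g(a,b)\big)\qquad(a,b\in\g)
\end{equation}
for scalars $\omega_g(a,b)$ that vanish for almost all $g$.

\begin{thm}\label{tconverse}
If $\n$ admits a level, then $(\tilde L/\n,S)$ is realizable if and only if $\n\subset\ker\pi$.
\end{thm}

\begin{proof}
Sufficiency follows from Theorem \ref{tmain}. For necessity, suppose that a $\Ga'$-vertex algebra $V$, with character $\phi'$, realizes $(\tilde L/\n,S)$, and that $\pi(z)\neq0$ for some $z\in\n$.

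Let $M=\g[\Ga]\oplus\C\kk$ be the $\Z$-graded central extension with cocycle (\ref{elevel}). The map $y\mapsto\pi(y)+\ell(y)\kk$ is a homomorphism $\tilde L\to M$. It is onto, because the terms linear in $m$ show that $\kk\in[M,M]$. Thus $\pi(\n)$ lies in the center $Z(M)$.

Choose $\kappa\in\C$ transcendental over a countable field over which $\g$ and its form are defined. A functional on $Z(M)$ that vanishes in degrees $\ge r>0$ extends by zero to a character of $Z(M)+M_{\ge r}$, and the induced $M$-module is restricted. We thus obtain two nonzero restricted $M$-modules on which $\kk$ acts as $\kappa$: a module $W'$ on which $\pi(z)$ acts as a nonzero scalar and, after passing to a quotient, an irreducible module $W$ on which $\pi(\n)$ acts as zero.

Let $U\subset\E(W\oplus W')$ be the vertex algebra generated by $\C((x))$ and the series $\beta a(\beta x)$, for $a\in\g$ and $\beta\in\C^\times$. We claim that $U$ is simple. It suffices to let $\beta$ run over representatives of $\C^\times/\phi(\Ga)$. The generating currents are then indexed by an orthogonal direct sum $\g'$ of copies of $\g$. By (\ref{elevel}) and (Q2), their modes on $U$ satisfy
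$$[a_m,b_n]=[a,b]_{m+n}+\kappa m\delta_{m+n,0}\la a,b\ra+\kappa\,\omega_1(a,b)(x^{-1})_{m+n}\qquad(a,b\in\g'),$$
where $\omega_1$ is zero on pairs from different copies. Here $(x^{-1})_i$ is zero for $i\ge0$ and is multiplication by a Laurent polynomial for $i<0$. Let $U_p$ be the $\C((x))$-span of the vectors $a^1_{-n_1}\cdots a^r_{-n_r}1$ with $n_i\ge1$ and $\sum n_i\le p$. These spaces exhaust $U$, and $a_nU_p\subset U_{p-n}$. The last term of the commutator disappears in the associated graded space. So $\operatorname{gr}U$ is a quotient of the $\hat\g'$-module $\C((x))\otimes V_{\hat\g'}(\kappa,0)$.

That module has no proper nonzero graded submodule over $\C((x))$, by the usual determinant argument. A homogeneous vector lies in the span of the PBW monomials of its degree built from a finite-dimensional nondegenerate subspace of $\g'$, which we may take to be defined over our countable field. Pair these monomials with the corresponding monomials in positive modes. If each mode is divided by $\sqrt\kappa$, the resulting matrix tends as $\kappa\to\infty$ to the invertible matrix for a Heisenberg algebra. So the original determinant is a nonzero polynomial in the level, and it does not vanish at our $\kappa$. Consequently every nonzero ideal of $U$ meets $U_0=\C((x))$, which proves the claim.

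It follows that restriction to $W$ is injective on $U$. Now $W$ is a $V$-quasimodule. By (Q2), the vertex operators of central vectors of $V$ commute with $\tilde L$ on $W$. As $W$ is irreducible of countable dimension, they lie in $\C((x))$. By (i), $Y_W(V)\subset U|_W$. Hence $Y_W$ lifts to an equivariant homomorphism $V\to U$. Its image is $\phi'(\Ga')$-local, since the products $c_{\alpha,j}$ with $\alpha\notin\phi'(\Ga')$ lie in $U$ and vanish on $W$.

Restricting to $W'$, we obtain a $V$-quasimodule with $Y_{W'}(\iota(a),x)=a_{W'}(x)$ for $a\in S$. The coefficients of $S$ generate $\tilde L$, so (ii) forces $\n$ to act as zero on $W'$. This contradicts the choice of $W'$.
\end{proof}

For example, a graded central subspace $\n\subset\hat\g[\Ga]$ with $\kk\notin\n$ admits a level. So $\hat\g[\Ga]/\n$, with its usual currents, is realizable only when $\n=0$.

\begin{rem}
In the simplest case the obstruction does not depend on condition (i). Let $L$ be the rank one Heisenberg algebra without its zero mode, and let $W$ be its Fock module of level one. Suppose that $W$ is a quasimodule for an arbitrary $\Ga$-vertex algebra $V$, and that a vector $a\in V$ acts as the Heisenberg current. We construct a $V$-quasimodule on which the zero mode of $a$ is nonzero, by an infinitesimal form of the $\Delta$-operator of \cite{li3}.

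Replace $V$ by $Y_W(V)$ and $\Ga$ by $G=\phi(\Ga)$. By (Q2), the sums $A_n=\sum_{\alpha\in G}\alpha(R_\alpha a)_n$, for $n\ge0$, are finite on each vector, and $A_0=0$. On $V\otimes\C[t^{\pm1},\log t]$ consider the derivation
$$\delta=\sum_{\alpha\in G}\alpha(R_\alpha a\otimes\log t)_0=\sum_{n\ge1}\frac{(-1)^{n-1}}{n}A_n\otimes t^{-n}.$$
It preserves $V\otimes\C[t^{\pm1}]$. It commutes there with $G$, because $R_\beta A_n=\beta^nA_nR_\beta$ and $R_\beta t=\beta t$. Let $t$ act on $W$ as $x$, and pull back along $v\mapsto v+\varepsilon\delta(v)$. This makes $W\otimes\C[\varepsilon]/(\varepsilon^2)$ a $V$-quasimodule on which $a$ acts as $a(x)+\varepsilon x^{-1}$.
\end{rem}

\section{Cores of extended affine Lie algebras}

In this section we determine when the core of an extended affine Lie algebra is realizable.

Let $E$ be an extended affine Lie algebra of positive nullity in the sense of \cite{n2}; tameness is part of this definition. Let $K$ be its core, a perfect ideal, and from now on let $L=K/Z(K)$. We recall the structure theory from \cite{bgk}, \cite{n1}, \cite{n2} and \cite{abfp}; see also \cite{cnpy}, Section 2.

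There are a lattice $\La\ne0$ and a quantum torus $Q=\bigoplus_{\tau\in\La}\C t^\tau$ such that $L$ is a $\La$-graded Lie subalgebra of $A=M_N(Q)$, of one of the following kinds.
\begin{itemize}
\item[(I)] $Q$ is commutative and $L=\bigoplus_\tau\mathfrak s_{\tau+\Xi}\,t^\tau$. Here $\Xi$ has finite index in $\La$, and $\mathfrak s\subset M_N(\C)$ is a $\La/\Xi$-graded finite-dimensional simple Lie algebra in its adjoint representation.
\item[(II)] $L=\mathfrak{sl}_N(Q)$ with $N\ge2$, and $\Xi=\{\mu\mid t^\mu\text{ is central in }Q\}$. Thus $L^\tau=\mathfrak{sl}_N(\C)t^\tau$ for $\tau\in\Xi$, and $L^\tau=A^\tau$ otherwise.
\end{itemize}
The centroid of $L$ is $\C[\Xi]=\bigoplus_{\mu\in\Xi}\C t^\mu$. Let $\Tr:A\to\C$ be the constant term of the trace, and put $(x|y)=\Tr(xy)$. This form is nondegenerate on $L$. By a \emph{root vector} we mean a $\La$-homogeneous element of $L$ that belongs to a nonzero root of the finite root system. Root vectors generate $L$.

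For $\theta\in\Hom(\La,\C)$, let $\partial_\theta$ act on $A^\tau$ as $\theta(\tau)$. Every derivation of $L$ is the sum of an inner derivation and finitely many derivations $t^\mu\partial_\theta$ with $\mu\in\Xi$. Those with $\theta(\mu)=0$ span the algebra $\tilde D$ of skew centroidal derivations. There is a graded subalgebra
$$D=\bigoplus_{\mu\in\Xi}\{t^\mu\partial_\theta\mid\theta\in D_\mu\}\subset\tilde D,$$
with $D_0$ separating the points of $\La$, such that $K=L\oplus D^{\mathrm{gr}*}$ and $E=K\oplus D$. Each $\partial\in D$ gives a functional $f_\partial$ on $K$ which vanishes on $L$. The central part of the bracket of $K$ is given by
$$f_\partial([x,y])=(\partial x|y)\qquad(x,y\in L).$$
The choice $D=\tilde D$ is called maximal type, and it gives the universal central extension $\tilde K$ of $L$. Thus $K=\tilde K/\n$, where $\n$ is the annihilator of $D$ in $Z(\tilde K)$. Since $\tilde K$ is perfect, we have for $\partial\in\tilde D$:
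\begin{equation}\label{emember}
\text{if }f\in K^*\text{ and }f([x,y])=(\partial x|y)\text{ for }x,y\in L,\text{ then }\partial\in D\text{ and }f=f_\partial.
\end{equation}

A \emph{direction} is a nonzero $\lambda\in\La$ which lies in $\Xi$ if $\Q\lambda\cap\Xi\ne0$. Put $u=t^\lambda$, define $\chi:\La\to\C^\times$ by $ut^\tau u^{-1}=\chi(\tau)t^\tau$, and set $\La_\lambda=\ker\chi\supset\Xi$. Conditions (a), (b) and (c) of the Introduction depend only on the line $\Q\lambda$, and every such line contains a direction.

Fix a direction $\lambda$ and a surjection $\nu:\La\to\Z$ with $e=\nu(\lambda)>0$. We grade $A$, $L$ and $K$ by $\nu$. For $X\in A^\tau$, define a sequence $\tilde X$ by
$$\tilde X(m)=Xu^j\ \text{ if }m=\nu(\tau)+ej,\qquad\tilde X(m)=0\ \text{ if }m\not\equiv\nu(\tau)\bmod e.$$
Let $S_\lambda\subset K[[x,x^{-1}]]$ consist of the series $\sum_m\tilde X(m)x^{-m-1}$ for root vectors $X$. A module is $S_\lambda$-restricted when, for each root vector $X$, each vector is killed by $Xu^j$ for large $j$.

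We use the following recognition lemma. The group $G$ acts on sequences by $(\alpha\cdot a)(m)=\alpha^{-m}a(m)$.

\begin{lem}\label{lseq}
Let $M=M'\oplus\C k$ be a $\Z$-graded Lie algebra, where $M'$ is a graded subspace and $k\ne0$ is central of degree zero. Let $\g\subset\prod_mM'_m$ be a $G$-stable space of sequences. Suppose that for $a,b\in\g$ there is a finite expansion
\begin{equation}\label{eseq}
[a(m),b(n)]=\sum_{\alpha\in G}\alpha^m\big(c_\alpha(m+n)+m\delta_{m+n,0}s_\alpha k\big),\qquad c_\alpha\in\g,\ s_\alpha\in\C.
\end{equation}
Then $[a,b]=c_1$ and $\la a,b\ra=s_1$ define a Lie bracket and a symmetric invariant form on $\g$, both preserved by $G$. Moreover, $a\otimes t^m\mapsto a(m)$ and $\kk\mapsto k$ define a homomorphism $\hat\g[G]\to M$ with central kernel.
\end{lem}

\begin{proof}
The series $a(x)=\sum a(m)x^{-m-1}$ are $G$-local, with $a_0b=c_1$, $a_1b=s_1k$ and no higher products. By Lemma \ref{lconf} they satisfy the conformal algebra axioms, which here say that $c_1$ is a Lie bracket and that $s_1$ is symmetric and invariant. From (\ref{eseq}) we read off $G$-invariance and the formulas $c_\alpha=[\alpha\cdot a,b]$ and $s_\alpha=\la\alpha\cdot a,b\ra$. This gives the homomorphism. Its kernel is spanned by the $a\otimes t^m$ with $a(m)=0$. For such an element, (\ref{eseq}) gives $\sum\alpha^mc_\alpha=0$ and $m\sum\alpha^ms_\alpha=0$, so it is central.
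\end{proof}

An \emph{exponential sum} is a finite linear combination of functions $m\mapsto\alpha^m$ with $\alpha\in\C^\times$. For $X\in A^\tau$ and $Y\in A^{\tau'}$, let $p(m)=\chi(\tau')^j$ if $m=\nu(\tau)+ej$, and $p(m)=0$ otherwise. This is an exponential sum whose bases satisfy $\alpha^e=\chi(\tau')$. We have
\begin{align}
\tilde X(m)\tilde Y(n)&=p(m)\,\widetilde{XY}(m+n),\label{eprod}\\
(t^\mu\partial_\theta\tilde X(m)\,|\,\tilde Y(n))&=\Big(\theta(\tau)+\frac{m-\nu(\tau)}e\,\theta(\lambda)\Big)p(m)\Tr\big(t^\mu\widetilde{XY}(m+n)\big).\label{ecocycle}
\end{align}
Let $G$ be the countable group generated by $2$ and all $\alpha$ with $\alpha^e\in\chi(\La)$. By these formulas, Lemma \ref{lseq} applies to the span of all $\alpha\cdot\tilde X$, inside the central extension $A\oplus\C k$ with cocycle $(\partial_\nu x|y)$. Let $\g_\lambda$ be the $G$-stable subalgebra generated by the $\tilde X$ with $X$ a root vector.

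The algebra $\g_\lambda$ has countable dimension, and the values of its sequences span $L$. Its form is nondegenerate, because $\sum_\alpha\alpha^m\la\alpha\cdot a,b\ra=(a(m)|b(-m))$. For a root vector $X$, choose $b\in\g_\lambda$ such that $b(0)\in L^0$ is a Cartan element on which the root of $X$ takes the value $1$. Then
\begin{equation}\label{eperfect}
\tilde X=\sum_{\alpha\in G}[\alpha\cdot b,\tilde X],
\end{equation}
so $\g_\lambda$ is perfect. Hence $\hat\g_\lambda[G]$ and $P=\g_\lambda[G]$ are perfect central extensions of $L$. Let $\rho:\tilde K\to P$ be the canonical surjection. It sends $\tilde X(m)$ to $\tilde X\otimes t^m$ for each root vector $X$. Indeed, by (\ref{eperfect}) the difference of these two elements is fixed by $\ad(b\otimes1)$, and it is also central.

To find the kernel of $\rho$ we need a lemma which will be used again in Section 5. Given a direction $\lambda$ and an integer $e\ge1$, call a sequence $a$ in $A$ \emph{regular} if for each $r\in\Z$ there is a finite expansion
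$$a(r+ej)=\sum_{\beta\in\C^\times}\beta^jX_\beta u^j\qquad(j\in\Z)$$
with $X_\beta\in A$. The elements of $\g_\lambda$ are regular, and $\ad y$ preserves regularity for every $y\in A$.

\begin{lem}\label{llog}
Let $M=\hat\g[\Ga]$ be a perfect central extension of $L$. Denote images in $L$ by bars, and write $a(m)=a\otimes t^m$. Suppose that $m\mapsto[y,\bar a(m)]$ is regular for all $y\in L$ and $a\in\g$. Then for $\mu\in\Xi$ and $\theta\in\La_\lambda^\perp$ there is $f\in M^*$ with $f(\kk)=0$ and $f([x,y])=(t^\mu\partial_\theta\bar x|\bar y)$ for $x,y\in M$.
\end{lem}

\begin{proof}
We may assume that $\theta(\tau)\ne0$ for some $\tau$. We are then in case (II), and the scalar matrix $t^\tau$ lies in $L$. Since $\C$ is divisible, $\theta=\psi\circ\chi$ for a homomorphism $\psi:\C^\times\to\C$. The rule $\beta^j\mapsto\exp(\psi(\beta)z)$ defines a ring homomorphism $\Psi$ from exponential sums in $j$ to $\C[[z]]$. The constant term of the image is the value of the sum at $j=0$.

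For $y\in A^\sigma$ and $x\in A$ we have
\begin{equation}\label{etrace}
\Tr(t^\mu[y,x]u^{-j})=(1-\chi(\sigma)^j)\Tr(t^\mu yxu^{-j}).
\end{equation}
For $a\in\g$ and $r\in\Z$, put $\eta_{a,r}(j)=\Tr(t^\mu\bar a(r+ej)u^{-j})$. Take $y=t^\tau$ and $x=(t^\tau)^{-1}\bar a(r+ej)$ in (\ref{etrace}). The hypothesis shows that $(1-\chi(\tau)^j)\eta_{a,r}(j)$ is an exponential sum, and this sum vanishes at $j=0$. So we may define
$$\Phi_r(a)=\frac{\Psi\big((1-\chi(\tau)^j)\eta_{a,r}(j)\big)}{1-\exp(\theta(\tau)z)}\in\C[[z]].$$
This equals $\Psi(\eta_{a,r})$ whenever $\eta_{a,r}$ is an exponential sum. The relations of $\hat\g[\Ga]$ give
\begin{equation}\label{ePhi}
\Phi_r(\phi(g)^rga)=\exp\big(-e\,\psi(\phi(g))z\big)\,\Phi_r(a).
\end{equation}
Hence there is a functional $f_0$ on $M$ with $f_0(\kk)=0$ and $f_0(a(r))=\Phi_r(a)|_{z=0}$.

For $a,b\in\g$ and $m\in\Z$, put $c=\sum_g\phi(g)^m[gb,a]$. Then $[b(m),a(n)]\equiv c(m+n)$ modulo $\kk$, for all $n$. In particular $\bar c$ is regular. So the values of the regular sequences $\bar a$, $a\in\g$, span $[L,L]=L$. If $\bar a$ is regular, we apply (\ref{etrace}) to the homogeneous components of $\bar b(m)$ and obtain
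$$\Phi_{m+n}(c)=-z\,(t^\mu\partial_\theta\bar b(m)\,|\,\bar a(n))+O(z^2).$$
Thus $f_0$ vanishes on $[M,M]=M$, and every $\Phi_r(a)$ has constant term zero. By (\ref{ePhi}), the coefficient of $z$ in $-\Phi_r(a)$ now also defines a functional on $M$ that vanishes on $\kk$. It is the required $f$.
\end{proof}

\begin{prop}\label{pkernel}
The kernel of $\rho:\tilde K\to P$ is the annihilator $Z_\lambda\subset Z(\tilde K)$ of the derivations $t^\mu\partial_\theta$ with $\mu\in\Xi$ and $\theta\in\La_\lambda^\perp$. Hence $\rho$ factors through $K$ if and only if (a) holds.
\end{prop}

\begin{proof}
Lemma \ref{llog}, applied to $\hat\g_\lambda[G]$, shows that for these derivations $\partial$ the functional $f_\partial$ factors through $\rho$. Thus $\ker\rho\subset Z_\lambda$. We prove the opposite inclusion.

In case (I), $\chi$ is trivial and $[\tilde X,\tilde Y]=e^{-1}\widetilde{[X,Y]}$. So $\g_\lambda$ is spanned by the $\alpha\cdot\tilde X$ with $X\in L^\tau$, $\tau\in\La$. The relations given by the $e$-th roots of unity show that $\tilde X\otimes t^m=0$ unless $m\equiv\nu(\tau)\bmod e$. Also $\widetilde{Xu}=\tilde X$. Therefore the linear section $X\mapsto\tilde X\otimes t^{\nu(\tau)}$ of $P\to L$ is onto, and $P=L$.

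In case (II), let $J=E_{11}-E_{22}$, $\mu\in\Xi$ and $\tau\in\La_\lambda$. The element $z_\tau=[Jt^\tau,Jt^{\mu-\tau}]$ of $\tilde K$ is central. Its value on $t^{-\mu}\partial_\theta$ is a fixed nonzero multiple of $\theta(\tau)$. So the $z_\tau$ span the component of $Z_\lambda$ of degree $\mu$. The sequence $\widetilde{Jt^\tau}=e[\widetilde{E_{12}t^\tau},\widetilde{E_{21}}]$ lies in $\g_\lambda$, and so does $\widetilde{Jt^{\mu-\tau}}$. All terms of these two sequences commute in $L$, so all their $c_\alpha$ vanish. Hence $\rho(z_\tau)=0$.
\end{proof}

We can now give the criterion:

\begin{thm}\label{tcore}
Let $K$ be the core of an extended affine Lie algebra and let $\lambda$ be a direction. Then $(K,S_\lambda)$ is realizable if and only if $\La_\lambda^\perp\subset D_\mu$ for all $\mu\in\Xi$.
\end{thm}

\begin{proof}
Viewed in $\tilde K$, the set $S_\lambda$ is a lifting set for $\rho$. It is $G$-local by Theorem \ref{tmain}(2). Choose $\theta\in D_0$ with $\theta(\lambda)=e$. The functional $f_{\partial_\theta}$ vanishes on $\n$ and on $S_\lambda$, and it satisfies (\ref{elevel}) by (\ref{ecocycle}). So $\n$ admits a level. The result follows from Theorem \ref{tconverse} and Proposition \ref{pkernel}.
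\end{proof}

\begin{example}
The condition holds for every nonzero $\lambda\in\Xi$. It holds for every $\lambda$ if $\Xi=0$ and $D_0=\Hom(\La,\C)$. But it can fail in all directions. Take $\La=\Z^2$ and $L=\mathfrak{sl}_N(Q)$, where $t_1t_2=qt_2t_1$ and $q$ is not a root of unity. Let $D=\C\partial_\theta$ with $\theta(m,n)=m+\sqrt{-1}\,n$. These data define an extended affine Lie algebra of nullity $2$. For every $\lambda$ the line $\La_\lambda^\perp=\lambda^\perp$ differs from $D_0$, so no $(K,S_\lambda)$ is realizable.
\end{example}

\section{Cores that are generalized twisted affine Lie algebras}

In this section we decide when $K$ is isomorphic to some $\hat\g[\Ga]$. The isomorphism is not assumed to respect any grading, so the first task is to recover a direction from it. We begin with a uniform version of the primeness of $L$.

\begin{lem}\label{lprime}
The unital algebra generated by $\ad L$ contains a finite set $\mathcal U$ of $\La$-homogeneous operators with the following property: for all nonzero homogeneous $x,y\in L$ there are $U,U'\in\mathcal U$ with $[Ux,U'y]\ne0$.
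\end{lem}

\begin{proof}
In case (I), evaluation at $t=1$ maps the ideals generated by $x$ and by $y$ onto $\mathfrak s$. So homogeneous $U,U'$ exist for each pair $x,y$. The coordinates of $[Ux,U'y]$ are bilinear forms on the finite-dimensional space $L^\tau\times L^{\tau'}$, so finitely many operators suffice for given $\tau,\tau'$. Only the classes of $\tau,\tau'$ modulo $\Xi$ matter, and there are finitely many of these.

In case (II), let $t_i$ be the generators of $Q$, and let $x=Xt^\tau$. If the matrix $X$ is scalar, then $\tau\notin\Xi$, and some $\ad(E_{12}t_i)$ replaces it by a nonscalar matrix. By Burnside's theorem for the adjoint representation of $\mathfrak{sl}_N(\C)$, one of finitely many further operators takes a nonscalar matrix to a nonzero multiple of $E_{12}$. Treat $y$ in the same way with $E_{21}$, and note that $[E_{12}t^\sigma,E_{21}t^{\sigma'}]\ne0$.
\end{proof}

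Suppose that $M=\hat\g[\Ga]$, where $M$ is either $K$ or $E$, and write $a(m)=a\otimes t^m$. By tameness, $\kk\in Z(K)$. The derivation $d$ of $M$ with $d(a(m))=ma(m)$ and $d\kk=0$ preserves the perfect ideal $K$ and its center. So it defines a $\Z$-grading of $L$.

Let $\B$ be the space of sequences in $L$ spanned by the images of $m\mapsto[y,a(m+r)]$, for $y\in K$, $a\in\g$ and $r\in\Z$. By (\ref{eaffine}), each of these is, modulo $\kk$, a finite sum of shifted sequences $c(m+r')$ with $c\in\g$. It follows that $\B$ is stable under shifts and under $\ad M$, and that for $a\in\B$ the $d$-degrees occurring in $a(m)$ are $m+O(1)$. The values of $\B$ span $L$. For $a,b\in\B$ there is a finite expansion
\begin{equation}\label{eB}
[a(m),b(n)]=\sum_\alpha\alpha^mc_\alpha(m+n).
\end{equation}
By the Vandermonde determinant, for each $\alpha$ there are finitely many constants $\kappa_i$ with
\begin{equation}\label{evdm}
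\alpha^mc_\alpha(m+n)=\sum_i\kappa_i[a(m+i),b(n-i)].
\end{equation}

\begin{prop}\label{prigid}
There are a direction $\lambda$ and an integer $e\ge1$ for which every sequence in $\B$ is regular.
\end{prop}

\begin{proof}
\emph{Step 1: the supports follow a line.} Fix $w\in\Hom(\La,\Z)$. For $x\in L$, let $\deg x$ be the maximum of $w$ on the $\La$-support of $x$, with $\deg0=-\infty$. Let $a,b\in\B$ be nonzero, and put $f(m)=\deg a(m)$ and $g(n)=\deg b(n)$. Let $r$ bound the number of terms in (\ref{eB}) for all the pairs $Ua,U'b$ with $U,U'\in\mathcal U$. We claim that
\begin{equation}\label{ewindow}
f(m)+g(n)\le\max_{0\le i<r}\big(f(m'+i)+g(n'-i)\big)\quad\text{whenever }m+n=m'+n'.
\end{equation}
We may assume that the left side is finite. Order the group $\La$ totally, refining $w$, and apply Lemma \ref{lprime} to the leading terms of $a(m)$ and $b(n)$. Then $[Ua(m),U'b(n)]$ has a nonzero component in a degree $\sigma$ with $w(\sigma)=f(m)+g(n)+\deg U+\deg U'$. With $m+n$ fixed, this component is an exponential sum in $m$ with at most $r$ terms. It therefore cannot vanish at $r$ consecutive integers. This proves (\ref{ewindow}).

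Take $b=a$. By (\ref{ewindow}), $f$ is finite somewhere in each interval of $r$ consecutive integers. So $\bar f(m)=\max_{|i|\le r}f(m+i)$ is always finite, and $f(m)+f(n)\le\bar f(m')+\bar f(n')$ whenever $m+n=m'+n'$. This gives
$$\bar f(m)+\bar f(n)\le\bar f(m+n)+\bar f(i),\qquad\bar f(m+n)+\bar f(0)\le\bar f(m)+\bar f(n+i')$$
for some $|i|,|i'|\le2r$. The first inequality also bounds $\bar f(n+i')-\bar f(n)$ from above. So $\bar f(m+n)-\bar f(m)-\bar f(n)$ is bounded, and $\bar f(m)=sm+O(1)$ for a real number $s=s(w)$.

Letting $m'\to\pm\infty$ in (\ref{ewindow}), we see that $s$ is the same for all nonzero sequences in $\B$. The degrees of a nonzero element for $w$ and for $-w$ have nonnegative sum, and $m$ can tend to either infinity, so $s(-w)=-s(w)$. Letting $w$ run through a basis, we find $\lambda_0\in\La\otimes\mathbb R$ such that the support of $a(m)$ lies in $m\lambda_0+O(1)$, for each $a\in\B$. If $\lambda_0$ were zero, the values of $a$ would span a finite-dimensional space. This is impossible for $a\ne0$, because their $d$-degrees are unbounded.

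\emph{Step 2: the line is rational.} Let $c$ be the supremum of $\epsilon(m)=f(m)-sm$. Given $\eta>0$, choose $m_0$ with $\epsilon(m_0)>c-\eta$. By (\ref{ewindow}), each interval of $r$ consecutive integers contains an $m$ with $\epsilon(m)+\epsilon(2m_0-m)\ge2\epsilon(m_0)$, and hence with $\epsilon(m)>c-2\eta$. Take such integers $m<m'$ in adjacent intervals. Since $f$ has integer values, $(m'-m)s$ is within $2\eta$ of an integer. Here $0<m'-m<2r$, and $r$ does not depend on $\eta$. So $s$ is rational. Choose $e\ge1$ such that $\lambda=e\lambda_0$ is a direction, and put $u=t^\lambda$.

\emph{Step 3: the coefficients are exponential polynomials.} By Step 1, for $a\in\B$ and any integer $l$ we can write $a(l+ej)=\sum_if_i(j)X_iu^j$, with finitely many homogeneous $X_i\in A$ and scalar functions $f_i$. Consequently $[a(l+ej),b(l'+ej')]u^{-j-j'}$ is a finite sum of terms of the form $f(j)g(j')X$. Put $\gamma(j)=c_\alpha(l+ej)u^{-j}$, and use (\ref{evdm}) with $m=ej$ and $n=l+ej'$. It shows that $\gamma(j+j')$ is also such a finite sum. Thus the translates of $\gamma$ span a finite-dimensional space, and $\gamma$ is a finite sum of terms $j^p\beta^jX$.

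Since $K$ is perfect, the Jacobi identity gives $\B=[L,\B]$. Since the values of $\B$ span $L$, it follows that $\B$ is spanned by shifts of the sequences $c_\alpha$. So for every $a\in\B$ and $l\in\Z$ we can write
$$a(l+ej)=\sum_{i=0}^pj^ia_i(j),\qquad a_i(j)=\sum_\beta\beta^jX_{i,\beta}u^j.$$

\emph{Step 4: there are no polynomial factors.} Suppose that $p\ge1$ and $a_p\ne0$. For $U,U'\in\mathcal U$, consider
$$[Ua(l+ej),U'a(l+ej')]u^{-j-j'}$$
as an exponential polynomial in $(j,j')$. Its part of total polynomial degree $2p$ is
$$(jj')^p[Ua_p(j),U'a_p(j')]u^{-j-j'}.$$
By (\ref{eB}) and Step 3, the coefficient of each exponential is a polynomial in $j+j'$. As $(jj')^p$ is not proportional to $(j+j')^{2p}$, we get $[Ua_p(j),U'a_p(j')]=0$ for all $j,j'$.

Now $a_p(j)\ne0$ for infinitely many $j$. Also $a_p(j)\in L$ for almost all $j$. For $\lambda\in\Xi$ this holds because $Lu=L$. Otherwise we are in case (II), and each progression $\tau+\Z\lambda$ meets $\Xi$ at most once. Applying Lemma \ref{lprime} to the leading term of a nonzero $a_p(j)\in L$, we reach a contradiction.
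\end{proof}

\begin{coro}\label{cnever}
An extended affine Lie algebra of positive nullity is not isomorphic to any $\hat\g[\Ga]$.
\end{coro}

\begin{proof}
Otherwise take $M=E$, a nonzero $a\in\B$, and $\theta\in D_0$ with $\theta(\lambda)=e$. As $\partial_\theta\in E$, the sequence $\partial_\theta a$ lies in $\B$ and is regular. But it differs from $m\mapsto ma(m)$ by a regular sequence, and $m\mapsto ma(m)$ is not regular.
\end{proof}

We also need to know which derivations define $\Z$-gradings of $L$.

\begin{lem}\label{lgrading}
A diagonalizable derivation $d$ of $L$ with integer eigenvalues has the form $\ad h+\partial_\nu$, with $h\in L$ and $\nu\in\Hom(\La,\Q)$.
\end{lem}

\begin{proof}
Write $d=\ad h+\partial$, where $\partial$ acts in degree $\tau$ by an element $r_\tau\in\C[\Xi]$ that depends additively on $\tau$. We must show that $r_\tau\in\Q$.

In case (I), the $d$-homogeneous components of a centroid element lie in the centroid. Almost all of them are zero, because the centroid acts without torsion. So $\C[\Xi]$ is a $\Z$-graded domain, and its units $t^\mu$ are homogeneous. From $[d,t^\mu]=r_\mu t^\mu$ we get $r_\mu\in\Z$ for $\mu\in\Xi$. This suffices, as $\Xi$ has finite index.

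In case (II) we use the classical device of reduction modulo primes. The formula for $d$ defines a derivation of the associative algebra $A$. Since $L$ generates $A$, it defines a $\Z$-grading of $A$. Take the $t^\tau$ to be ordered monomials in the $t_i$. Choose a finitely generated subring $O\subset\C$ containing the commutation factors of $Q$ and their inverses, the coefficients of $h$ and of the $r_\tau$, and the coefficients of the $d$-homogeneous components of the generators $E_{ij}$ and $t_i^{\pm1}$. The $O$-span $A_O$ of the $E_{ij}t^\tau$ is then a $\Z$-graded ring.

Let $\mathfrak p$ be a maximal ideal of $O$, and let $q$ be the size of its residue field. In $A_O/\mathfrak pA_O$, the element $v=(t^\tau)^{q-1}$ is a unit of the center. The center is a graded domain, so $v$ is homogeneous. Since $dv=(q-1)r_\tau v=-r_\tau v$, the reduction of $r_\tau$ lies in the prime field. This holds for every $\mathfrak p$.

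The Jacobson radical of $O$ is zero, so $r_\tau$ is a constant in $O$. If it were transcendental, the Nullstellensatz would give a $\mathfrak p$ at which its reduction lies outside the prime field. So it is algebraic, and its minimal polynomial splits into linear factors modulo almost every prime. By Kronecker's theorem it is rational.
\end{proof}

We come to the answer to Li's question:

\begin{thm}\label{tclass}
Let $K$ be the core of an extended affine Lie algebra of positive nullity. Then $K\cong\hat\g[\Ga]$ for some $\g$, $\la\cdot,\cdot\ra$, $\Ga$ and $\phi$ if and only if there is a nonzero $\lambda\in\La$ such that
\begin{itemize}
\item[(a)] $\La_\lambda^\perp\subset D_\mu$ for all $\mu\in\Xi$;
\item[(b)] $D_\mu\subset\lambda^\perp$ for all nonzero $\mu\in\Xi$;
\item[(c)] $D_0$ contains some $\nu\in\Hom(\La,\Z)$ with $\nu(\lambda)\ne0$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $K=\hat\g[\Ga]$, and take $\lambda$ and $e$ from Proposition \ref{prigid}. Lemma \ref{llog} and (\ref{emember}) give (a).

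Let $a,b\in\g$ have regular images $\bar a,\bar b$ in $L$. As noted in the proof of Lemma \ref{llog}, the values of such sequences span $L$. Put $s(m)=\sum_g\phi(g)^m\la ga,b\ra$. For $\partial=t^\mu\partial_\theta\in D$, consider the identity
$$(\partial\bar a(m)|\bar b(n))=f_\partial([a(m),b(n)])$$
with $m+n$ fixed. The sequence $\partial_\theta\bar a(m)-\frac me\theta(\lambda)\bar a(m)$ is regular, and the pairing of two regular sequences is an exponential sum in $m$. So each side is an exponential sum plus $m$ times an exponential sum. Comparing the latter terms and using (\ref{eaffine}), we obtain
\begin{equation}\label{esymbol}
\frac{\theta(\lambda)}e\,(t^\mu\bar a(m)|\bar b(n))=\delta_{m+n,0}\,s(m)f_\partial(\kk).
\end{equation}
First take $\mu=0$ and $\theta\in D_0$ with $\theta(\lambda)=e$. This gives $(\bar a(m)|\bar b(n))=c\,\delta_{m+n,0}s(m)$, with a constant $c\neq0$ that does not depend on $a,b$. For general $\partial$, (\ref{esymbol}) then says that
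\begin{equation}\label{escalar}
c\,\theta(\lambda)\,t^\mu=e\,f_\partial(\kk)
\end{equation}
as operators on $L$. This proves (b).

Let $f\in K^*$ vanish on all $a(m)$, $a\in\g$, and satisfy $f(\kk)=c$. For $a,b$ as above, $f([a(m),b(n)])=m(\bar a(m)|\bar b(n))$. Hence $f([x,y])=(dx|y)$ for $x,y\in L$. Write $d=\ad h+\partial_\nu$ as in Lemma \ref{lgrading}, and apply (\ref{emember}) to $f-(h|\cdot)$. We find that $\nu\in D_0$ and $f_{\partial_\nu}(\kk)=c$. By (\ref{escalar}), $\nu(\lambda)=e$. Clearing denominators gives (c).

Conversely, assume (a), (b) and (c). We may take $\lambda$ to be a direction, and $\nu\in D_0$ to be surjective with $e=\nu(\lambda)>0$. Form $G$, $\g_\lambda$ and $P$ as in Section 4. By (a) and Proposition \ref{pkernel}, we have a graded central extension $\rho:K\to P$.

Define $k\in Z(K)$, of $\La$-degree zero, by $f_{\partial_\theta}(k)=\theta(\lambda)/e$ for $\theta\in D_0$. Since $\lambda\in\La_\lambda$, we have $\rho(k)=0$. Put $K'=\ker f_{\partial_\nu}$, so that $K=K'\oplus\C k$. Let $\g$ consist of all $a\in\prod_mK'_m$ whose image $\bar a$ in $L$ belongs to $\g_\lambda$ and satisfies $\rho(a(m))=\bar a\otimes t^m$ for all $m$. This space is $G$-stable and maps onto $\g_\lambda$. It contains every sequence in $\prod_m(K'\cap\ker\rho)_m$, so its values span $K'$.

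By (\ref{eprod}), (\ref{ecocycle}) and (b), for $a,b\in\g$ we have a finite expansion
$$[a(m),b(n)]-m(\bar a(m)|\bar b(n))k=\sum_{\alpha\in G}\alpha^mc_\alpha(m+n).$$
The left side lies in $K'$, and hence so do the values of each $c_\alpha$. Applying $\rho$ shows that $\rho(c_\alpha(m))=[\alpha\cdot\bar a,\bar b]\otimes t^m$, so $c_\alpha\in\g$. Lemma \ref{lseq} now gives a surjective homomorphism $\hat\g[G]\to K$. The action of $G$ on $\g$ is faithful, because the degrees occurring in $K'$ generate $\Z$.

For injectivity, let $a\in\g$ with $a(r)=0$. Then $\bar a\otimes t^r=0$ in $P$, so $\bar a$ is a sum of elements $\alpha^r(\alpha\cdot\bar b)-\bar b$ with $b\in\g$. Subtracting the corresponding elements of $\g$ changes neither $a\otimes t^r$ nor $a(r)$. So we may assume that $\bar a=0$. Set $b(r)=0$ and $b(m)=a(m)/(2^{r-m}-1)$ for $m\ne r$. Then $b\in\g$ and $a=\alpha^r(\alpha\cdot b)-b$ for $\alpha=2$. Hence $a\otimes t^r=0$ in $\hat\g[G]$.
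\end{proof}

\begin{coro}
\begin{itemize}
\item[(1)] The core of an extended affine Lie algebra of maximal type and positive nullity is isomorphic to some $\hat\g[\Ga]$ if and only if $\Xi$ has rank at most one. In particular, for $\mathfrak s$ finite-dimensional simple and $n\ge2$, the universal central extension of $\mathfrak s\otimes\C[t_1^{\pm1},\dots,t_n^{\pm1}]$ is not of this form.
\item[(2)] Every centerless core of positive nullity is the quotient of some $\hat\g[\Ga]$ by its center.
\end{itemize}
\end{coro}

\begin{proof}
For maximal type, $D_\mu=\mu^\perp$. Conditions (a) and (c) then always hold, and (b) says that $\Xi\subset\Q\lambda$. This proves (1). For (2), take $D_0=\Hom(\La,\C)$ and $D_\mu=0$ for $\mu\ne0$. Choose a nonzero $\lambda\in\Xi$ if $\Xi\ne0$, and any nonzero $\lambda$ otherwise. Then (a), (b) and (c) hold.
\end{proof}

\end{document}
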